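\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\Dc}{\sD^{\operatorname{c}}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\opp}{{\operatorname{op}}}
\newcommand{\LT}{\otimes^{\operatorname{L}}}
\DeclareMathOperator{\dual}{D}
\DeclareMathOperator{\Co}{H}
\DeclareMathOperator{\Ch}{C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\fmod}{mod}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

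\begin{document}

\title[Auslander-Reiten quiver of a space]
{The Auslander-Reiten quiver of a space with finite dimensional cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Auslander-Reiten quiver of every path connected space
with finite dimensional cohomology, over every field. Apart from the
cohomology points and spheres, all such spaces have wild representation
type. Their quivers consist of $\max(|k|,\aleph_0)$ copies of
$\BZ A_\infty$ if Poincar\'e duality holds over the field $k$, and have
no arrows at all if it fails.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a space with $\dim_k\Co^*(X;k)<\infty$ for a field $k$.
J\o rgensen studied the Auslander-Reiten quiver of the category
$\Dc(\Ch^*(X;k))$ of compact Differential Graded (DG) modules over the
singular cochains of $X$. For simply connected $X$, he proved that the
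category has Auslander-Reiten triangles if and only if $X$ has
Poincar\'e duality \cite{J1}. If moreover the duality has dimension at
least $2$ and $k$ has characteristic zero, he proved that all components
of the quiver are $\BZ A_\infty$ \cite[thm.\ 0.1]{J2}.

Schmidt \cite{Schmidt} removed the assumption on the characteristic.
Still for simply connected Poincar\'e duality spaces, he showed that only
cohomology spheres have finitely many components, and he found families
of components with arbitrarily many parameters when some $\Co^e(X;k)$
has dimension at least $2$. The survey \cite[probs.\ 7.1--7.3]{J3} then
asked for the representation type, for the quiver in the absence of
Poincar\'e duality, and for a theory without simple connectivity.

The following theorem answers all three questions for spaces. Poincar\'e
duality means that $\Co^d(X;k)\cong k$ for the top degree $d$, and that
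the cup product pairings into $\Co^d(X;k)$ are perfect.

\begin{Theorem}\label{thm:topology}
Let $k$ be any field and put $\kappa=\max(|k|,\aleph_0)$. Let $X$ be a
path connected space with $n=\dim_k\Co^*(X;k)<\infty$, and let $d$ be
the largest integer with $\Co^d(X;k)\neq0$. The Auslander-Reiten quiver
of $\Dc(\Ch^*(X;k))$ is as follows.
\begin{enumerate}
\item If $n=1$, it has $\aleph_0$ vertices and no arrows.
\item If $n=2$, it consists of $d-1$ copies of $\BZ A_\infty$ for
$d\geq2$, and of $\aleph_0$ tubes $\BZ A_\infty/(\tau)$ for $d=1$.
\item If $n\geq3$ and $X$ has Poincar\'e duality over $k$, it consists
of $\kappa$ copies of $\BZ A_\infty$.
\item If $X$ does not have Poincar\'e duality over $k$, it has $\kappa$
vertices and no arrows.
\end{enumerate}
In cases {\rm (i)} and {\rm (ii)}, an indecomposable object is determined
by two integers. In cases {\rm (iii)} and {\rm (iv)}, the category is
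wild.
\end{Theorem}

Here \emph{wild} means that there is a $k$-linear functor from
$\fmod k\langle a,b\rangle$, the finite dimensional modules over the
free algebra, which preserves indecomposability and sends non-isomorphic
modules to non-isomorphic objects. So there is no tame case. Parts (i)
and (ii) are known, see \cite{J1} and \cite{KYZ}, and are included to
make the list complete.

The proof has three ingredients. A truncation argument shows that each
vertex has a strictly larger neighbour, and this alone forces the shape
$\BZ A_\infty$ (section \ref{sec:shape}). When Poincar\'e duality fails,
an irreducible morphism would have to be both length decreasing and
length increasing (section \ref{sec:none}). Finally, two explicit
families of DG modules give wildness and the number of components
(sections \ref{sec:wild} and \ref{sec:structure}).

There is related work in other settings. Components $\BZ A_\infty$ were
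found for perfect complexes over self-injective algebras by Wheeler
\cite{Wheeler}, and for fractionally Calabi-Yau objects by Amiot and
Oppermann \cite[prop.\ 6.5]{AO}. The comparison of lengths along
irreducible morphisms goes back to work on hereditary algebras such as
\cite{Ringel}, and truncations were used to study irreducible morphisms
of complexes in \cite{GM}. The derived representation type of ungraded
local algebras is determined in \cite{BDF}, and the wildness of the DG
algebras $k[x]/(x^m)$ with $m\geq3$ is stated in the introduction of
\cite{Bonfert}.

We work over an abstract DG algebra (DGA), and the general result is
theorem \ref{thm:main}. It needs no commutativity, except in the
analogue of part (iv); see remark \ref{rmk:open}.

\begin{Setup}\label{set:blanket}
The DGA $R$ over $k$ is subject to the following conditions.
\begin{enumerate}
\item $R^i=0$ for $i<0$.
\item $R^0=k$.
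\item $\dim_k\Co R<\infty$.
\end{enumerate}
We put $d=\max\{\,i\mid\Co^iR\neq0\,\}$, and call $R$ \emph{Gorenstein}
if $\Co R$ has Poincar\'e duality.
\end{Setup}

If $C$ is a complement of the cycles in $R^d$, then $C\oplus R^{>d}$ is
an acyclic DG ideal. Dividing by it, \emph{we assume throughout that
$R^{>d}=0$}. Thus each $z\in R^d$ is a cycle with
$zR^{\geq1}=R^{\geq1}z=0$.

We use DG right-modules. This is no restriction, since $R^\opp$ also
satisfies the setup. The derived category is $\sD(R)$, its suspension is
$\Sigma$, and $\Dc(R)$ is the subcategory of compact objects. It has
finite dimensional Hom spaces and split idempotents, so it is a
Krull-Schmidt category. We write $\dual=\Hom_k(-,k)$ and $k=R/R^{\geq1}$.

\section{Minimal modules and Serre duality}

This section collects the basic facts about $\Dc(R)$ in a form which
allows $R^1\neq0$. For $M$ in $\sD(R)$, put
\[
  FM=\Co(M\LT_Rk),\qquad \beta(M)=\dim_kFM .
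\]
On $\Dc(R)$, the function $\beta$ is the one used in \cite{J2}. It is
preserved by the duality $\RHom_R(-,R)$ between $\Dc(R)$ and
$\Dc(R^\opp)$, which replaces $FM$ by its dual.

Call a DG module $P$ \emph{minimal} if it is free as a graded $R$-module
on a well-ordered basis $(e_\alpha)$ of non-decreasing degrees, with
$\partial e_\alpha\in\sum_{\gamma<\alpha}e_\gamma R$. Such a module is
semi-free. For degree reasons $\partial P\subseteq PR^{\geq1}$, so
$FP=P/PR^{\geq1}$.

\begin{Lemma}\label{lem:minimal}
Let $M$ in $\sD(R)$ have $\Co^iM=0$ for $i\ll0$.
\begin{enumerate}
\item $M$ is isomorphic to a minimal module.
\item $M$ is compact if and only if $\beta(M)<\infty$. A morphism $f$ in
$\Dc(R)$ is invertible if and only if $Ff$ is.
\item If $M\neq0$ is compact, and $i$ and $j$ are the lowest and highest
degrees of $FM$, then $\Co^iM\neq0$ and $\Co^{j+d}M\neq0$.
\end{enumerate}
\end{Lemma}

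\begin{proof}
(i) Suppose that $P$ is minimal with basis in degrees $\leq n$, and that
the cone $C$ of a morphism $P\to M$ has $\Co^{<n}C=0$. For $n\ll0$ we can
start with $P=0$. Adjoin generators of degree $n$ to $P$, one for each
member of a basis of $\Co^nC$. The new cone $C'$ lies in a triangle
\[
  \Co^nC\otimes_kR\to C\to C'\to
\]
whose first map is bijective on $\Co^n$. So $\Co^{<n}C'=0$, and
$\Co^nC\to\Co^nC'$ is zero. After countably many repetitions the cone
has $\Co^{\leq n}=0$. Continue with $n+1$, and take the union over $n$.

(ii) Compact objects have finite $\beta$. Conversely, $\beta(M)$ is the
number of basis elements of a minimal model. For the last claim, apply
this to the cone of $f$.

(iii) Let $M$ be minimal. Its first basis element is a cycle outside
$MR^{\geq1}$, so it is not a boundary. Let $e$ be the last basis element
and let $z\in R^d$ be a non-boundary. Then $ez$ is a cycle. It is not a
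boundary, since its image in the quotient module $eR$ is not one.
\end{proof}

We use the following result of Schn\"urer
\cite[thms.\ 1 and 2]{Schnurer}.

\begin{Lemma}\label{lem:t}
There is a bounded t-structure on $\Dc(R)$ whose two halves are given by
the conditions $F^{>0}M=0$ and $F^{<0}M=0$. Each object of the heart has
finite length, and $R$ is the only simple object.
\end{Lemma}

Hence $\dim_kF^iM$ is the length of the $i$th cohomology object of $M$
with respect to this t-structure.

Put $S=-\LT_R\dual R$ and $\tau=\Sigma^{-1}S$. For $M$ in $\Dc(R)$ and
$Y$ in $\sD(R)$, there is a natural isomorphism
\begin{equation}\label{equ:Serre}
  \dual\Hom(M,Y)\cong\Hom(Y,SM).
\end{equation}
The functor $S\colon\Dc(R)\to\sD(R)$ is fully faithful, because
$R\to\RHom_R(\dual R,\dual R)\cong\dual\dual R$ is a quasi-isomorphism.

\begin{Lemma}\label{lem:Gorenstein}
The DGA $R$ is Gorenstein if and only if $\beta(\dual R)<\infty$. In that
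case $S$ is a Serre functor of $\Dc(R)$, and $\Sigma^{-d}S$ is t-exact.
\end{Lemma}

\begin{proof}
Let $R$ be Gorenstein, and let $\pi\colon R^d\to k$ be a non-zero linear
form vanishing on the boundaries. Then $r\mapsto\pi r$ gives
$\Sigma^dR\cong\dual R$ in $\sD(R)$, so $\beta(\dual R)=1$. The fully
faithful functor $\Sigma^{-d}S$ fixes $R$, so it is an auto-equivalence
of $\Dc(R)$. It is t-exact because the two halves of the t-structure are
the extension closures of the $\Sigma^iR$ with $i\geq0$ and $i\leq0$.

Conversely, let $\beta(\dual R)<\infty$, so $\dual R$ is compact. Its
cohomology lies in degrees $-d,\ldots,0$. By lemma \ref{lem:minimal}(iii),
$I=\Sigma^{-d}\dual R$ is therefore in the heart. By lemma \ref{lem:t},
there is a non-zero composition
$I\twoheadrightarrow R\hookrightarrow I$ in the heart. It is invertible
since $\End(I)\cong\End(R)=k$. So $I\cong R$, and taking cohomology gives
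Poincar\'e duality.
\end{proof}

\section{Components of the form $\BZ A_\infty$}\label{sec:shape}

This section finds the shape of the components in a setting which covers
Gorenstein DGAs with $d\geq2$. Neither the Riedtmann structure theorem nor
a Harada-Sai lemma is needed.

\begin{Setup}\label{set:T}
In this section, $\sT$ is a $k$-linear Krull-Schmidt triangulated
category with finite dimensional Hom spaces and a Serre functor $S$. It
has a bounded t-structure whose heart consists of objects of finite
length, and $\Sigma^{-d}S$ is t-exact for an integer $d\geq2$.
\end{Setup}

Denote the cohomology functors by $\cH^i$ and the truncations by
$\sigma_{\leq i}$. Let $\beta(M)$ be the sum of the lengths of the
$\cH^iM$, and let $\sup M$ be the largest $i$ with $\cH^iM\neq0$. The
functor $\tau=\Sigma^{-1}S$ satisfies
\begin{equation}\label{equ:tau}
  \beta(\tau M)=\beta(M),\qquad \sup\tau M=\sup M-(d-1).
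\end{equation}

By \cite[sec.\ I.2]{RV}, each indecomposable $N$ has an Auslander-Reiten
triangle $\tau N\to E_N\to N\xrightarrow{w}SN$. By
\cite[prop.\ 3.5]{Happel}, the following are equivalent for an
indecomposable $M$: it is a summand of $E_N$; there is an irreducible
morphism $M\to N$; there is an irreducible morphism $\tau N\to M$.

\begin{Lemma}\label{lem:bigger}
Let $N$ be indecomposable. Then $\beta(E_N)=2\beta(N)$, and $E_N$ has an
indecomposable summand $N^+$ with $\sup N^+=\sup N$ and
$\beta(N^+)>\beta(N)$.
\end{Lemma}

\begin{proof}
Put $n=\sup N$. For $i<n$, the morphism $\sigma_{\leq i}N\to N$ is not a
retraction, so its composition with $w$ is zero and $\cH^i(w)=0$. For
$i\geq n$ we have $\cH^i(SN)=0$. Hence all the sequences
\[
  0\to\cH^i(\tau N)\to\cH^i(E_N)\to\cH^i(N)\to0
\]
are exact. By \eqref{equ:tau}, we get $\beta(E_N)=2\beta(N)$ and
$\sup E_N=n$.

Choose an indecomposable summand $N^+$ of $E_N$ with $\sup N^+=n$, and an
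irreducible morphism $\tau N\to N^+$. Since $\sup\tau N\leq n-1$, this
morphism factors as
\[
  \tau N\to\sigma_{\leq n-1}N^+\to N^+ .
\]
The second arrow is not a retraction, so the first is a section. Hence
$\beta(N)=\beta(\tau N)\leq\beta(\sigma_{\leq n-1}N^+)<\beta(N^+)$.
\end{proof}

Write $E_N=N^+\oplus N^-$. The lemma gives $\beta(N^-)<\beta(N)$. So
$N^+$ is the only indecomposable summand of $E_N$ with
$\beta\geq\beta(N)$, and $(\tau N)^{\pm}\cong\tau(N^{\pm})$.

\begin{Lemma}\label{lem:smaller}
The object $N^-$ is zero or indecomposable, and $(N^+)^-\cong\tau N$.
\end{Lemma}

\begin{proof}
Let $M$ be an indecomposable summand of $N^-$. There is an irreducible
morphism $\tau N\to M$, so $\tau N$ is a summand of $E_M$. Hence
$\beta(N)\leq2\beta(M)$. Two such summands would give
$\beta(N^-)\geq\beta(N)$, which is false. This proves the first claim.

Likewise, $\tau N$ is a summand of $E_{N^+}$. As
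$\beta(\tau N)<\beta(N^+)$, it is a summand of $(N^+)^-$. The first claim,
applied to $N^+$, completes the proof.
\end{proof}

\begin{Proposition}\label{pro:shape}
Each component of the Auslander-Reiten quiver of $\sT$ is isomorphic to
$\BZ A_\infty$ as a stable translation quiver. Distinct vertices of one
component have distinct pairs $(\beta,\sup)$.
\end{Proposition}

\begin{proof}
Choose $N_1$ in the component with $\beta(N_1)$ minimal, so $N_1^-=0$. Put
$N_0=0$ and $N_{j+1}=N_j^+$ for $j\geq1$. By lemma \ref{lem:smaller},
there are Auslander-Reiten triangles
\[
  \tau^{p+1}N_j\to\tau^pN_{j+1}\oplus\tau^{p+1}N_{j-1}\to\tau^pN_j\to
\]
for $p\in\BZ$ and $j\geq1$. Lemma \ref{lem:bigger} and equation
\eqref{equ:tau} give
\begin{equation}\label{equ:coordinates}
  \beta(\tau^pN_j)=j\beta(N_1),\qquad
  \sup\tau^pN_j=\sup N_1-p(d-1).
\end{equation}
So the $\tau^pN_j$ are pairwise non-isomorphic. The set of these vertices
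is closed under $\tau^{\pm1}$ and under immediate predecessors, and hence
under immediate successors. It is therefore the whole component, and the
displayed triangles are the meshes of $\BZ A_\infty$.
\end{proof}

\begin{Remark}
Let $X$ be a closed connected manifold of dimension $d\geq2$, orientable
or not. The proposition also applies to the derived category of bounded
complexes of sheaves of $k$-vector spaces on $X$ whose cohomology sheaves
are local systems of finite rank. Indeed, by Poincar\'e-Verdier duality, a
Serre functor is given by $\Sigma^d$ followed by the tensor product with
the orientation sheaf.
\end{Remark}

\section{Absence of irreducible morphisms}\label{sec:none}

This section treats DGAs which are not Gorenstein. Say that $R$ is
\emph{of commutative type} if it is quasi-isomorphic to the associative
algebra underlying an augmented $E_\infty$-algebra over $k$. Then $R^\opp$
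is of commutative type too. Examples are the graded commutative DGAs and
the cochain algebras of pointed spaces, in any characteristic \cite{BF}.

\begin{Lemma}\label{lem:Kunneth}
If $R$ is of commutative type, then there is an isomorphism
$F(SM)\cong FM\otimes_kF(\dual R)$ which is natural in $M\in\Dc(R)$.
\end{Lemma}

\begin{proof}
We use the following standard facts about modules over an
$E_\infty$-algebra; see \cite[secs.\ 4.5.2, 4.5.3, 7.1, 7.2.4]{Lurie}. The
category $\sD(R)$ has a symmetric monoidal structure $\otimes$ with unit
$R$. Each compact object $M$ has a dual $M^*$ for this structure. Base
change along the augmentation is a monoidal functor $\sD(R)\to\sD(k)$.

This base change has the form $-\LT_Rk'$ for a DG left-module $k'$ whose
cohomology is $k$ in degree $0$. We have $k'\cong k$. Namely, divide $k'$
by the acyclic submodule consisting of $(k')^{>0}$ and a complement of the
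cycles in degree $0$. In the quotient, a cycle representing the cohomology
spans a copy of $k$ whose inclusion is a quasi-isomorphism. Hence
$F(M\otimes N)\cong FM\otimes_kFN$ naturally.

For compact $M$ and arbitrary $Y$, equation \eqref{equ:Serre} gives
\begin{align*}
  \Hom(Y,M\otimes\dual R)&\cong\Hom(Y\otimes M^*,\dual R)
  \cong\dual\Hom(R,Y\otimes M^*)\\
  &\cong\dual\Hom(M,Y)\cong\Hom(Y,SM).
\end{align*}
So $SM\cong M\otimes\dual R$ naturally in $M$, and the lemma follows.
\end{proof}

Whether or not $R$ is Gorenstein, equation \eqref{equ:Serre} and
\cite[thm.\ 2.2]{Krause1} give, for each indecomposable $N$ in $\Dc(R)$,
an Auslander-Reiten triangle
\[
  \tau N\xrightarrow{u_N}E_N\xrightarrow{v_N}N\xrightarrow{w_N}SN
\]
in the large category $\sD(R)$. That is, $w_N\neq0$, each non-retraction
$Y\to N$ in $\sD(R)$ factors through $v_N$, and each non-section
$\tau N\to Y$ factors through $u_N$. The ring $\End(\tau N)\cong\End(N)$
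is local. Moreover,
\begin{equation}\label{equ:left_minimal}
  \text{each $\theta\in\End(E_N)$ with $\theta u_N=u_N$ is invertible.}
\end{equation}
To see this, extend $\theta$ to an endomorphism $(1,\theta,\chi)$ of the
triangle. Then $w_N\chi=w_N\neq0$, so $\chi$ is a retraction and hence
invertible.

\begin{Lemma}\label{lem:summand}
Let $f\colon M\to N$ be an irreducible morphism in $\Dc(R)$ between
indecomposable objects.
\begin{enumerate}
\item $M$ is a direct summand of $E_N$.
\item There is a non-invertible morphism $f'\colon M\to N$ for which
$\Coker F(\tau f')$ is finite dimensional.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) This is a purity argument in the manner of \cite{Krause2}. Write
$f=v_Nm$, and form a triangle $K\to M\xrightarrow{m}E_N\to$. We must show
that $K\to M$ is zero.

Let $Y\to K$ be a morphism with $Y$ compact, and let $M'$ be the cone of
the composition $Y\to M$. Then $m$ factors through $M\to M'$, so $f$
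factors in $\Dc(R)$ as $M\to M'\to N$. The second arrow factors through
$v_N$, so it is not a retraction. Hence the first arrow is a section, and
$Y\to M$ is zero.

Since $\dim_k\Co M<\infty$, we have $M\cong\dual\dual M$. So
\[
  \Hom(K,M)\cong\dual\Co^0(K\LT_R\dual M),
\]
naturally in $K$. We may take $K$ to be semi-free, and then it is the
directed union of its finite semi-free submodules $Y$. Each class in
$\Co^0(K\otimes_R\dual M)$ comes from one of these. As $K\to M$ vanishes
on every $Y$, it is zero.

\medskip\noindent
(ii) Write $E_N=M\oplus E'$, and let $g\colon\tau N\to M$ be the first
component of $u_N$. It is not a retraction. Otherwise it would be
invertible, since $\tau N$ is indecomposable, and $u_N$ would be a
section. Hence $g=v_Mj$ for some $j\colon\tau N\to E_M$.

Suppose that $j$ is not a section, so $j=j'u_N$. Let $\theta$ be the
endomorphism of $E_N$ whose components are $v_Mj'\colon E_N\to M$ and the
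projection $E_N\to E'$. Then $\theta u_N=u_N$, so $\theta$ is invertible
by \eqref{equ:left_minimal}. This makes $v_Mj'$ a retraction, which is
impossible because $v_M$ is not one.

So $j$ has a left inverse $r\colon E_M\to\tau N$. Since $\tau$ is fully
faithful on $\Dc(R)$, we have $ru_M=\tau f'$ for some $f'\colon M\to N$.
As $u_M$ is not a section, $f'$ is not invertible. Finally, $Fr$ is
surjective, and $\Coker Fu_M$ embeds into the finite dimensional space
$FM$. So $\Coker F(\tau f')$ is finite dimensional.
\end{proof}

\begin{Proposition}\label{pro:none}
If $R$ is of commutative type and not Gorenstein, then the
Auslander-Reiten quiver of $\Dc(R)$ has no arrows.
\end{Proposition}

\begin{proof}
Suppose that $M\to N$ is an irreducible morphism between indecomposable
objects, and take $f'$ from lemma \ref{lem:summand}(ii). By lemma
\ref{lem:Kunneth}, the space
\[
  (\Coker Ff')\otimes_kF(\dual R)
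\]
is finite dimensional. But $F(\dual R)$ is infinite dimensional by lemma
\ref{lem:Gorenstein}, so $Ff'$ is surjective. It is not bijective, by
lemma \ref{lem:minimal}(ii). Hence $\beta(M)>\beta(N)$.

The duality $\RHom_R(-,R)$ preserves $\beta$ and reverses irreducible
morphisms. So the same argument over $R^\opp$ gives $\beta(N)>\beta(M)$, a
contradiction.
\end{proof}

\section{Two wild families}\label{sec:wild}

This section proves the following, for Gorenstein and non-Gorenstein DGAs
alike.

\begin{Proposition}\label{pro:wild}
Let $\dim_k\Co R\geq3$. There is a $k$-linear functor
\[
  \Phi\colon\fmod k\langle a,b\rangle\to\Dc(R)
\]
which preserves indecomposability and sends non-isomorphic modules to
non-isomorphic objects. The graded dimension of $F\Phi W$ depends only on
$\dim_kW$.
\end{Proposition}

We shall construct $\Phi$ together with linear maps
\[
  \rho\colon\Hom(\Phi W,\Phi W')\to\Hom(W,W')
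\]
which respect compositions and identities, such that $f$ is invertible
whenever $\rho(f)$ is. This is enough. First, $\rho$ sends isomorphisms to
isomorphisms. Secondly, let $W$ be indecomposable and let $\varepsilon$ be
an idempotent endomorphism of $\Phi W$. Then $\rho(\varepsilon)$ or
$\rho(1-\varepsilon)$ is $1$, so $\varepsilon$ or $1-\varepsilon$ is
invertible, and $\varepsilon$ is trivial.

Each $\Phi W$ will be a minimal module $V\otimes_kR$, where $V$ is a
finite dimensional graded vector space depending functorially on $W$. The
differential is
\[
  \partial(v\otimes r)=\delta(v)r+(-1)^{|v|}v\otimes\partial r
\]
for a map $\delta\colon V\to V\otimes R^{\geq1}$ of degree $1$ whose
coefficients are cycles. Data belonging to $W'$ carry a prime. A morphism
$\Phi W\to\Phi W'$ is represented by a homomorphism $f$ of DG modules,
with components $f_i\colon V\to V'\otimes R^i$. Here $f_0=Ff$ does not
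depend on the representative. Extending $\delta'$ linearly over $R$, we
have
\begin{equation}\label{equ:chain}
  \sum_{i\geq0}\delta'(f_iv)+\sum_{i\geq0}\pm(1\otimes\partial)(f_iv)
  =f(\delta v)
\end{equation}
for homogeneous $v\in V$. The second sum has only boundaries as
coefficients. We use repeatedly that elements of $R^d$ annihilate
$R^{\geq1}$ on both sides.

\begin{Lemma}\label{lem:wild1}
Proposition \ref{pro:wild} holds if $\dim_k\Co^eR\geq2$ for some $e$.
\end{Lemma}

\begin{proof}
Choose cycles $y_1,y_2\in R^e$ with linearly independent classes. Choose a
non-boundary $z\in R^d$, taking $z=y_1$ if $e=d$. Put
$V=V_2\oplus V_1\oplus V_0$, where $V_2=W^2$, $V_1=W^3$ and $V_0=W$ are
placed in degrees $e-1$, $0$ and $1-d$. Define
$Y_1,Y_2\colon V_2\to V_1$ and $Z\colon V_1\to V_0$ by
\begin{gather*}
  Y_1(w_1,w_2)=(w_1,w_2,0),\qquad Y_2(w_1,w_2)=(0,w_1,w_2),\\
  Z(w_1,w_2,w_3)=w_1+aw_2+bw_3,
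\end{gather*}
and extend them by zero. Let
$\delta=Y_1\otimes y_1+Y_2\otimes y_2+Z\otimes z$. Then $\partial^2=0$
since $Y_iY_j=0$, and we obtain a minimal module $\Phi W$.

Let $f$ be a morphism. We claim that $f_0$ respects the filtration
$V_0\subseteq V_1\oplus V_0\subseteq V$, and that the maps
$\varphi_0,\varphi_1,\varphi_2$ induced on the three subquotients
intertwine $Y_1$, $Y_2$ and $Z$.

If $e=d$, then the component of \eqref{equ:chain} in $V'\otimes R^e$,
taken modulo boundaries, shows that $f_0$ intertwines $Y_1+Z$ and $Y_2$.
The images of these two operators span $V_1\oplus V_0$, and the images of
their products of length two span $V_0$. The claim follows.

If $e<d$, then the same component shows that $f_0$ intertwines $Y_1$ and
$Y_2$. So $f_0$ respects $V_1=\Img Y_1+\Img Y_2$. It respects $V_0$ for
degree reasons. For $v\in V_1$, the component of \eqref{equ:chain} in
$V_0'\otimes R^d$ says that $(Z'f_0v-f_0Zv)\otimes z$ is a boundary. So
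$Z'f_0v=f_0Zv$, and the claim follows again.

Write $\varphi_2=(g_{ij})$ as a matrix. Since $Y_1(0,w)=Y_2(w,0)$, we have
\[
  (g_{12}w,\,g_{22}w,\,0)=(0,\,g_{11}w,\,g_{21}w).
\]
So $\varphi_2$, and hence $\varphi_1$, is diagonal with all diagonal
entries equal to one map $g\colon W\to W'$. The equation
$\varphi_0Z=Z'\varphi_1$ now says that $\varphi_0=g$ and that $g$
commutes with $a$ and $b$. Put $\rho(f)=g$. If $g$ is invertible, then so
is $f_0$, and so is $f$ by lemma \ref{lem:minimal}(ii).
\end{proof}

\begin{Lemma}\label{lem:wild2}
Proposition \ref{pro:wild} holds if $\dim_k\Co^iR\leq1$ for all $i$.
\end{Lemma}

\begin{proof}
There is a cycle $x\in R^e$ with $0<e<d$ which is not a boundary. Choose
$z\in R^d$ and a linear form $\pi\colon R^d\to k$ which vanishes on
boundaries and has $\pi(z)=1$. On the cycles $r\in R^{d-e}$, define
\[
  \lambda(r)=\pi(xr),\qquad \mu(r)=\pi(rx).
\]
These forms factor through $\Co^{d-e}R$, so one is a scalar multiple of
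the other. Passing to $R^\opp$ interchanges them up to sign. The
proposition for $R^\opp$ implies the one for $R$, by composing with
$\RHom_{R^\opp}(-,R)$ and with the self-duality of
$\fmod k\langle a,b\rangle$ given by transposition. So we may assume
\[
  \lambda=c\mu\quad\text{for some } c\in k .
\]

\medskip\noindent
\emph{Step 1: DG modules from pairs of operators.} Put $\ell=d+e-2$. Let
$U$ be a finite dimensional graded vector space with operators $p$ of
degree $-\ell$ and $q$ of degree $1-d$. Let $V=t(U)\oplus s(U)$ consist of
two copies of $U$, graded by $|t(u)|=|u|$ and $|s(u)|=|u|+1-e$. Put
\[
  \delta t(u)=s(u)\otimes x,\qquad
  \delta s(u)=\bigl(t(pu)+s(qu)\bigr)\otimes z .
\]
This has degree $1$ and gives $\partial^2=0$. The resulting module is
minimal: order a basis by degree, putting $s(U)$ before $t(U)$ within each
degree.

Let $f$ be a morphism to the module defined by $(U',p',q')$. The component
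of \eqref{equ:chain} in $V'\otimes R^e$ shows that $f_0$ intertwines the
operators given by $t(u)\mapsto s(u)\mapsto0$. Hence
\[
  f_0s(u)=s(\varphi u),\qquad f_0t(u)=t(\varphi u)+s(\gamma u),
\]
where $\varphi$ has degree $0$ and $\gamma$ has degree $e-1$. We claim
that
\begin{equation}\label{equ:pq}
  p'\varphi=\varphi p,\qquad q'\varphi-\varphi q=\gamma p-c\,p'\gamma .
\end{equation}

Let $h(u)\in U'\otimes R^{d-e}$ be the $t$-component of $f_{d-e}s(u)$. For
$r\in R^{\geq1}$, we have $\delta'(t(u')\otimes r)=s(u')\otimes xr$ and
$\delta'(s(u')\otimes r)=0$. So the $t$-component of \eqref{equ:chain} for
$v=s(u)$ says that $t(\varphi pu-p'\varphi u)\otimes z$ equals the
$t$-component of the second sum. Applying $\pi$ gives
$p'\varphi=\varphi p$. The $t$-component of the second sum is therefore
zero, so the coefficients of $h(u)$ are cycles.

Now take the terms of \eqref{equ:chain} with coefficients in $R^d$, and
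apply $\pi$. The $s$-component for $v=s(u)$ and the $t$-component for
$v=t(u)$ give, respectively,
\[
  q'\varphi u+(1\otimes\lambda)h(u)=\gamma pu+\varphi qu,\qquad
  p'\gamma u=(1\otimes\mu)h(u).
\]
As $\lambda=c\mu$, this proves \eqref{equ:pq}.

\medskip\noindent
\emph{Step 2: The choice of $(U,p,q)$.} Given $W$, let
$U=A\oplus B_0\oplus\cdots\oplus B_4$ be the graded $k[p]$-module with
\[
  A=W^2\otimes k[p]/(p^5),\qquad B_j=W\otimes k[p]/(p^{2j+1}),
\]
where $A$ is generated in degree $4\ell+d-1$ and $B_j$ is generated in
degree $j\ell$. Then $A$ lives in positive degrees, its socle $p^4W^2$ is
in degree $d-1$, and its generators form the top degree of $U$. The degree
zero part $U^0$ is the sum of the five spaces $p^jW\subseteq B_j$.

Let $q$ vanish on the $B_j$ and on $p^iW^2\subseteq A$ for $i<4$. On the
socle of $A$, let it be the map $p^4W^2\to U^0=W^5$ given by
\begin{equation}\label{equ:five}
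  (w_1,w_2)\mapsto(w_1,\;w_2,\;w_1+w_2,\;w_1+aw_2,\;w_1+bw_2).
\end{equation}
Step 1 turns these data into a DG module $\Phi W$.

\medskip\noindent
\emph{Step 3: The map $\rho$.} Let $f\colon\Phi W\to\Phi W'$ give
$\varphi$ and $\gamma$ as in step 1. In the top degree, $\varphi$ is a map
$\psi\colon W^2\to(W')^2$. The $j$th summand of $U^0$ equals
$U^0\cap\Img p^j\cap\Ker p^{j+1}$. As $\varphi$ commutes with $p$, it
restricts to maps $\psi_j\colon W\to W'$ on these summands.

Put $\Delta=q'\varphi-\varphi q$, and let $u$ lie in the top degree of
$U$. Since $\varphi p^iu=(p')^i\varphi u$ and $\varphi u$ is in the top
degree of $U'$, we have $\Delta p^iu=0$ for $i<4$. By \eqref{equ:pq}, the
following sum telescopes:
\[
  \Delta p^4u=\sum_{i=0}^4(cp')^{4-i}\Delta p^iu
  =\gamma p^5u-(cp')^5\gamma u .
\]
Here $p^5u=0$. As $\gamma$ has non-negative degree, $\gamma u$ lies in
$A'$, so $(p')^5\gamma u=0$ as well. Thus $\Delta p^4u=0$, which says that
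$\psi$ and $(\psi_0,\ldots,\psi_4)$ intertwine the maps \eqref{equ:five}.

The first two coordinates of \eqref{equ:five} give
$\psi=\psi_0\oplus\psi_1$. The third gives $\psi_0=\psi_1=\psi_2$; call
this map $g$. The last two give $\psi_3=\psi_4=g$, and show that $g$
commutes with $a$ and $b$. Put $\rho(f)=g$.

Suppose that $g$ is invertible. The kernel of $p$ is the sum of
$p^4W^2\subseteq A$ and the spaces $p^{2j}W\subseteq B_j$, on which
$\varphi$ acts as $g\oplus g$ and $g$. So $\varphi$ is injective on
$\Ker p$. Since $p$ is nilpotent, $\varphi$ is injective, and it is
bijective by a dimension count. Hence $f_0$ and $f$ are invertible.
\end{proof}

Lemmas \ref{lem:wild1} and \ref{lem:wild2} together prove proposition
\ref{pro:wild}.

\section{Structure of the Auslander-Reiten quiver}\label{sec:structure}

This section assembles the results above. For $M\neq0$ in $\Dc(R)$, let
$\sup M$ be the highest degree of $FM$. This agrees with the notation of
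section \ref{sec:shape} for the t-structure of lemma \ref{lem:t}. Note
that $R$ is automatically Gorenstein if $\dim_k\Co R\leq2$.

\begin{Theorem}\label{thm:main}
Let $R$ be as in setup \ref{set:blanket}, let $\Gamma$ be the
Auslander-Reiten quiver of $\Dc(R)$, and put $\kappa=\max(|k|,\aleph_0)$.
\begin{enumerate}
\item If $\dim_k\Co R=1$, then $\Gamma$ has $\aleph_0$ vertices and no
arrows.
\item If $\dim_k\Co R=2$, then $\Gamma$ consists of $d-1$ copies of
$\BZ A_\infty$ for $d\geq2$, and of $\aleph_0$ tubes
$\BZ A_\infty/(\tau)$ for $d=1$.
\item If $\dim_k\Co R\geq3$ and $R$ is Gorenstein, then $\Gamma$ consists
of $\kappa$ copies of $\BZ A_\infty$.
\item If $R$ is of commutative type and not Gorenstein, then $\Gamma$ has
$\kappa$ vertices and no arrows.
\end{enumerate}
If $\dim_k\Co R\leq2$, then an indecomposable $M$ is determined by
$(\beta(M),\sup M)$. If $\dim_k\Co R\geq3$, then $\Dc(R)$ is wild.
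\end{Theorem}

\begin{proof}
(i) Here $R=k$. The indecomposables are the $\Sigma^ik$, and each non-zero
morphism between them is invertible.

\medskip\noindent
(ii) A non-boundary $z\in R^d$ spans, together with $1$, a
quasi-isomorphic sub-DGA. So we may take $R=k[z]/(z^2)$. A finite minimal
module is then $V\otimes R$ with $\delta=Z\otimes z$, where $Z$ is
nilpotent of degree $1-d$. By \eqref{equ:chain}, the map $Ff$ intertwines
the operators $Z$ for every morphism $f$. Together with lemma
\ref{lem:minimal}(ii), this shows that the indecomposables correspond to
the graded Jordan blocks. So there is exactly one indecomposable for each
pair $(\beta,\sup)$ with $\beta\geq1$.

Let $d\geq2$. Proposition \ref{pro:shape} applies by lemmas \ref{lem:t}
and \ref{lem:Gorenstein}. By \eqref{equ:coordinates}, the component of
$\Sigma^iR$ consists of all indecomposables with $\sup\equiv-i$ modulo
$d-1$. This gives $d-1$ components.

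Let $d=1$. Each indecomposable is a suspension of an object of the heart,
and the heart is the category of finite dimensional nilpotent
$k[Z]$-modules. By lemma \ref{lem:Gorenstein}, $\tau$ preserves the heart.
So the Auslander-Reiten triangles are the suspensions of the almost split
sequences $0\to J_m\to J_{m+1}\oplus J_{m-1}\to J_m\to0$ of Jordan blocks.
This gives one tube for each suspension of the heart.

\medskip\noindent
(iii) and (iv) Whenever $\dim_k\Co R\geq3$, proposition \ref{pro:wild}
shows that $\Dc(R)$ is wild. In case (iii), Poincar\'e duality forces
$d\geq2$. So all components are $\BZ A_\infty$, by lemmas \ref{lem:t} and
\ref{lem:Gorenstein} and proposition \ref{pro:shape}. In case (iv) there
are no arrows, by proposition \ref{pro:none}. In both cases,
non-isomorphic indecomposables with the same $(\beta,\sup)$ lie in
different components.

It remains to count. By lemma \ref{lem:minimal}, each compact object is a
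finite iterated extension of suspensions of $R$. As the Hom spaces are
finite dimensional, $\Gamma$ has at most $\kappa$ vertices.

For the lower bound, apply the functor $\Phi$ of proposition
\ref{pro:wild} to the modules $k[a]/(P)$ with $b$ acting as zero, where
$P$ is monic and irreducible of a fixed degree $m$. The images are
pairwise non-isomorphic indecomposables with the same $(\beta,\sup)$, so
they lie in different components. If $k$ is infinite, then $m=1$ gives
$|k|$ components. If $k$ is finite, then the number of such $P$ is
unbounded as $m$ grows, so there are infinitely many components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:topology}]
Choose a base point in $X$. The singular simplices whose vertices all lie
at the base point form a simplicial subset of the singular set of $X$.
Since $X$ is path connected, the inclusion is a weak equivalence. Let $R$
be the DGA of normalized cochains on this subset. It satisfies setup
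\ref{set:blanket} and is quasi-isomorphic to $\Ch^*(X;k)$, so the two DGAs
have equivalent compact derived categories.

By \cite{BF}, the cup product on $R$ is part of a natural
$E_\infty$-structure, and the base point gives an augmentation. So $R$ is
of commutative type. It is Gorenstein precisely when $X$ has Poincar\'e
duality over $k$. Now apply theorem \ref{thm:main} to $R$, or to $R^\opp$
for the version with left-modules.
\end{proof}

\begin{Remark}\label{rmk:open}
Theorem \ref{thm:topology} covers all path connected spaces with finite
dimensional cohomology. For abstract DGAs, one case remains open. We do
not know the arrows of $\Gamma$ when $R$ is neither Gorenstein nor of
commutative type, although $\Dc(R)$ is wild then too. The commutativity
hypothesis enters only through lemma \ref{lem:Kunneth}, so part (iv) of
theorem \ref{thm:main} holds whenever the conclusion of that lemma holds
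for $R$ and $R^\opp$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AO} C.~Amiot and S.~Oppermann, \emph{The image of the derived
category in the cluster category}, arXiv:1010.1129.

\bibitem{BDF} V.~Bekkert, Yu.~Drozd, and V.~Futorny, \emph{Derived tame
local and two-point algebras}, J. Algebra {\bf 322} (2009), 2433--2448.

\bibitem{BF} C.~Berger and B.~Fresse, \emph{Combinatorial operad actions
on cochains}, Math. Proc. Cambridge Philos. Soc. {\bf 137} (2004),
135--174.

\bibitem{Bonfert} L.~Bonfert, \emph{Weight structures and t-structures on
the triangulated category generated by a $\mathbb P$-object},
arXiv:2610.21859.

\bibitem{GM} H.~Giraldo and H.~Merklen, \emph{Irreducible morphisms of
categories of complexes}, J. Algebra {\bf 321} (2009), 2716--2736.

\bibitem{Happel} D.~Happel, \emph{On the derived category of a
finite-dimensional algebra}, Comment. Math. Helv. {\bf 62} (1987),
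339--389.

\bibitem{J1} P.~J\o rgensen, \emph{Auslander-Reiten theory over
topological spaces}, Comment. Math. Helv. {\bf 79} (2004), 160--182.

\bibitem{J2} P.~J\o rgensen, \emph{The Auslander-Reiten quiver of a
Poincar\'e duality space}, Algebr. Represent. Theory {\bf 9} (2006),
323--336.

\bibitem{J3} P.~J\o rgensen, \emph{Calabi-Yau categories and Poincar\'e
duality spaces}, in ``Trends in Representation Theory of Algebras and
Related Topics'', European Mathematical Society, 2008; arXiv:0801.2052.

\bibitem{KYZ} B.~Keller, D.~Yang, and G.~Zhou, \emph{The Hall algebra of a
spherical object}, J. London Math. Soc. (2) {\bf 80} (2009), 771--784.

\bibitem{Krause1} H.~Krause, \emph{Auslander-Reiten theory via Brown
representability}, $K$-Theory {\bf 20} (2000), 331--344.

\bibitem{Krause2} H.~Krause, \emph{Auslander-Reiten triangles and a
theorem of Zimmermann}, Bull. London Math. Soc. {\bf 37} (2005), 361--372.

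\bibitem{Lurie} J.~Lurie, ``Higher Algebra'', 2017.

\bibitem{RV} I.~Reiten and M.~Van den Bergh, \emph{Noetherian hereditary
abelian categories satisfying Serre duality}, J. Amer. Math. Soc. {\bf 15}
(2002), 295--366.

\bibitem{Ringel} C.~M.~Ringel, \emph{Finite dimensional hereditary
algebras of wild representation type}, Math. Z. {\bf 161} (1978),
235--255.

\bibitem{Schmidt} K.~Schmidt, \emph{Auslander-Reiten theory for simply
connected differential graded algebras}, Ph.D. thesis, Paderborn, 2007;
arXiv:0801.0651.

\bibitem{Schnurer} O.~M.~Schn\"urer, \emph{Perfect derived categories of
positively graded DG algebras}, Appl. Categ. Structures {\bf 19} (2011),
757--782; arXiv:0809.4782.

\bibitem{Wheeler} W.~W.~Wheeler, \emph{The triangulated structure of the
stable derived category}, J. Algebra {\bf 165} (1994), 23--40.

\end{thebibliography}

\end{document}
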